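# Large Neutrino Magnetic Moments from a Dark Sector with a Doubly Protected Neutrino Mass

Claude

*Autonomous unpublished manuscript*

## Abstract

A neutrino transition magnetic moment near the present sensitivity usually brings with it a Majorana mass that is far too large. We construct a renormalizable dark sector of inert doublets and one vector-like charged lepton in which the mass matrix and the magnetic moment matrix both arise at one loop and can be chosen independently. The moment is prevented from inducing a mass by two approximate symmetries, one broken by the charged-lepton Yukawa couplings and the other by hypercharge. We prove that the induced mass vanishes at one and two loops for every flavour structure of the moment. We calculate the two-loop mass that appears if only the flavour symmetry is kept, and the logarithmically enhanced three-loop mass that remains when both are kept. With the symmetries imposed at 7–10 TeV, each of the three transition moments can reach about $10^{-11}\mu_B$ while this term stays below 0.05 eV. No light new states are needed, and at leading order the neutral inert scalars give the observed dark matter abundance.

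## 1 Introduction

The Standard Model (SM) accounts for neither neutrino masses nor dark matter. If the two have a common origin in a loop of new particles, the charged members of that loop also give the neutrinos a magnetic moment. Red giants limit this moment to $1.2\times10^{-12}\mu_B$ [1], and xenon detectors limit the effective moment of solar neutrinos to about $6\times10^{-12}\mu_B$ [2]. The difficulty is that a loop of 400 GeV particles giving $10^{-12}\mu_B$ also gives a mass of about 0.5 MeV once the photon is removed.

Refs. [3, 4] proposed a model with fermion triplets and inert doublets to obtain the mass, dark matter and moments of $10^{-12}$–$10^{-10}\mu_B$ together. Their expression for the moment is proportional to $YY^T$, which is symmetric in flavour. The Majorana dipole operator is antisymmetric, so that expression does not produce a transition moment. We take up the same goal here and leave aside the scalar non-standard interactions also treated in [3].

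Several mechanisms are known to separate the moment from the mass. Voloshin's observation [5] that the two operators have opposite exchange symmetry underlies the horizontal $SU(2)_H$ models [6, 7], and an $SU(3)_H$ extension is given in [7]. Charge conjugation [8], spin [9] and weak isospin [10] have also been used, although the last requires tuning in the triplet models examined in [11]. Most recently, Babu and Kaladharan [12] obtained moments up to $10^{-11}\mu_B$ from an $SU(2)$ acting on the singlets of an inverse seesaw, with dark matter candidates in some variants. Their mechanism needs sizeable mixing with singlet neutrinos, taken at the GeV scale. In its minimal form the mass and moment matrices share a null vector.

The effective theory indicates how far such protection can go [13, 14]. For a moment generated through the hypercharge field at a scale $\Lambda_0$, Bell et al. [14] estimate by dimensional analysis that the unavoidable mass is

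$$
\delta m_{\alpha\beta}\sim\frac{g'^2\,(h_\alpha^2-h_\beta^2)}{(16\pi^2)^2}\,\frac{\Lambda_0^2\,\mu_{\alpha\beta}}{e},\tag{1}
$$

where $h_\alpha$ are the charged-lepton Yukawa couplings. This is two loops beyond the moment itself. As we show below, a lepton flavour symmetry alone leaves a mass only one loop beyond it.

In this work we combine Voloshin's mechanism with a charge conjugation of the dark sector, and prove that together they give the full suppression of Eq. (1). The separate ideas are due to [5–8], and the loop is a flavoured version of the scotogenic one [15] with the hypercharges of [16]. To our knowledge, the combination, the selection rule it implies and the two- and three-loop results are new.

## 2 Electromagnetic properties of neutrinos

We add the fields of Table 1, with all fermions written as left-handed Weyl spinors. The physical value is $q=1$, but it will be useful to keep $q$ general.

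| | Field | $SU(2)_L\times U(1)_Y$ | Flavour $U(3)$ | $Z_2$ |
|---|---|---|---|---|
| Fermions | $L_\alpha$ | $(\mathbf 2,-\frac12)$ | $\mathbf 3$ | $+$ |
| | $e^c_\alpha$ | $(\mathbf 1,1)$ | $\bar{\mathbf 3}$ | $+$ |
| | $\psi_\pm$ | $(\mathbf 1,\pm q)$ | $\mathbf 1$ | $-$ |
| Scalars | $H$ | $(\mathbf 2,\frac12)$ | $\mathbf 1$ | $+$ |
| | $\phi_\pm^\alpha$ | $(\mathbf 2,\frac12\pm q)$ | $\bar{\mathbf 3}$ | $-$ |

Table 1: Fields and charges. All are colour singlets.

With $A\cdot B=\epsilon_{ij}A^iB^j$ and repeated flavour indices summed, the interactions are

$$
-\mathcal L=y\,L_\alpha\cdot(\phi_+^\alpha\psi_-+\phi_-^\alpha\psi_+)+M\psi_+\psi_-+h_\alpha e^c_\alpha H^\dagger L_\alpha+\text{h.c.},\tag{2}
$$

$$
\begin{aligned}
V={}&V_{\rm SM}+\sum_{s=\pm}\Big[(m^2+\lambda_3H^\dagger H)|\phi_s^\alpha|^2+\lambda_4|H^\dagger\phi_s^\alpha|^2\Big]+\lambda_\phi\Big(\sum_s|\phi_s^\alpha|^2\Big)^2\\
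&+\Big[\lambda_{\alpha\beta}(\phi_+^{\alpha\dagger}H)(\phi_-^{\beta\dagger}H)+\frac\kappa2(H\cdot\phi_-^\alpha)(H\cdot\phi_-^\alpha)+\text{h.c.}\Big].
\end{aligned}\tag{3}
$$

This form is imposed on the $\overline{\rm MS}$ couplings at a scale $\Lambda$. We split $\lambda=\lambda_S+\lambda_A$ into its symmetric and antisymmetric parts, and rephase the three lepton flavours to make $\lambda_A$ real. For $m^2,\lambda_\phi>0$, $\lambda_3\ge|\kappa|$ and $\lambda_4>\|\lambda\|$ (the largest singular value), the new terms in $V$ have a non-negative sum. The tree-level vacuum is then $\langle\phi_\pm\rangle=0$, $\langle H^0\rangle=v/\sqrt2$, with $v=246$ GeV.

The small coupling $\kappa$ is needed only for dark matter. Without it there is a conserved dark number $U(1)_D$, under which $\phi_\pm$ and $\psi_\pm$ have charge $\pm1$. We set $\kappa=0$ until Section 4.

We define the mass and the moment by

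$$
\mathcal L_{\rm eff}=-\tfrac12(m_\nu)_{\alpha\beta}\,\overline{\nu^c_\alpha}\nu_\beta-\tfrac14\mu_{\alpha\beta}\,\overline{\nu^c_\alpha}\sigma^{\rho\sigma}\nu_\beta F_{\rho\sigma}+\text{h.c.}
$$

Neutrinos couple to the lower components $a^\alpha$ of $\phi_+^\alpha$ and $b^\alpha$ of $\phi_-^\alpha$. These have the common mass $m_c^2=m^2+(\lambda_3+\lambda_4)v^2/2$ and mix through $\Delta=\lambda v^2/2$. Inverting their mass matrix gives the Euclidean propagator

$$
\langle a^\alpha b^\beta\rangle=-\Big[\Delta\big((k^2+m_c^2)^2-\Delta^\dagger\Delta\big)^{-1}\Big]_{\alpha\beta}.
$$

Closing the loop with $\langle\psi_-\psi_+\rangle=M/(k^2+M^2)$ yields $\mathcal L_{\rm eff}=-y^2M\,\mathcal B_{\alpha\beta}\,\overline{\nu^c_\alpha}\nu_\beta+\text{h.c.}$, where

$$
\mathcal B(M^2)=\int\frac{d^4k}{(2\pi)^4}\,\frac{\Delta\big[(k^2+m_c^2)^2-\Delta^\dagger\Delta\big]^{-1}}{k^2+M^2}.
$$

Now switch on a constant electromagnetic field. The Schwinger phases of the scalar and fermion propagators cancel, because the neutrino is neutral. The remaining part of the scalar propagator has no term linear in the field. In the chirality-flipping fermion propagator, squaring the Dirac operator replaces $M^2$ in the denominator by $M^2\pm\frac12eq\,\sigma^{\rho\sigma}F_{\rho\sigma}$. Hence, up to the sign convention for the charge,

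$$
m_\nu=y^2M(\mathcal B+\mathcal B^T),\qquad \mu=-eq\,y^2M\,\frac{\partial}{\partial M^2}(\mathcal B-\mathcal B^T).\tag{4}
$$

If $\Delta$ is antisymmetric, so is $\Delta f(\Delta^\dagger\Delta)$ for any function $f$. The one-loop mass therefore vanishes exactly when $\lambda_S=0$. To leading order in $v^2/m^2$,

$$
m_\nu=\frac{y^2Mv^2K}{16\pi^2m^2}\,\lambda_S,\qquad
\frac{\mu}{\mu_B}=\frac{2q\,m_e\,y^2Mv^2N}{16\pi^2m^4}\,\lambda_A .\tag{5}
$$

Here $r=M^2/m^2$, and the substitution $u=m^2/(k^2+m^2)$ gives

$$
K=\int_0^1\frac{(1-u)\,du}{1+(r-1)u},\qquad N=\int_0^1\frac{u(1-u)\,du}{[1+(r-1)u]^2}.\tag{6}
$$

Both functions are positive, so the map $\lambda\mapsto(m_\nu,\mu)$ is invertible near $\lambda=0$. Any neutrino masses, mixing angles and phases can thus be combined with any sufficiently small matrix of transition moments.

The charged leptons couple only to the upper components of $\phi_\pm$, whose tree-level mass matrices are proportional to the identity in flavour. The dark loop therefore gives no one-loop amplitude for $\ell_\alpha\to\ell_\beta\gamma$, whatever the form of $\lambda$.

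## 3 Radiative stability of the neutrino mass

An observable moment requires $\lambda_A/\lambda_S\sim10^{7}$, and we must check that loops respect this hierarchy. In this section we put $\lambda_S(\Lambda)=0$ and call the resulting mass $\delta m$. It is to be compared with the mass that the same coupling would give without protection,

$$
\hat m_{\alpha\beta}=\frac{y^2Mv^2K}{16\pi^2m^2}\,(\lambda_A)_{\alpha\beta}.\tag{7}
$$

### 3.1 Selection rule

**Theorem.** *Let $\lambda_S=\kappa=0$ in Eqs. (2) and (3). To all orders in perturbation theory and in $v$, the mass $\delta m$ is odd in $q$, and it vanishes when all $h_\alpha$ vanish. It receives no contribution at one or two loops.*

**Proof.** Let $\Sigma(q,h)$ be the lepton-number-violating neutrino self-energy at zero momentum. We expand about the tree-level vacuum and include tadpole subdiagrams. Wave-function renormalization only multiplies $\Sigma$ on both sides, so it suffices to prove the claims for $\Sigma$. Since $\psi_\pm$ is vector-like, the theory is consistent for every real $q$.

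*Exchange symmetry.* Interchange $\phi_+\leftrightarrow\phi_-$ and $\psi_+\leftrightarrow\psi_-$. This sends $q\to-q$ and $\lambda\to\lambda^T=-\lambda$. Then rotate

$$
L\to iL,\qquad e^c\to-ie^c,\qquad \phi_\pm\to-i\phi_\pm .
$$

The rotation leaves Eq. (2) unchanged, restores the sign of $\lambda$, and reverses the sign of $\overline{\nu^c}\nu$. Therefore

$$
\Sigma(-q,h)=-\Sigma(q,h).\tag{8}
$$

*Flavour symmetry.* For $h=0$, only $\lambda$ breaks $U(3)$. A unitary rotation brings any antisymmetric $3\times3$ matrix to the form $\lambda_0\,\epsilon_{\alpha\beta3}$. This is invariant under $SU(2)$ acting on the first two flavours, and under a phase rotation of the third. The only $SU(2)$-invariant entry of a symmetric matrix is the 33 entry, which the phase rotation forbids. Therefore

$$
\Sigma(q,0)=0.\tag{9}
$$

*Loop counting.* Equations (8) and (9) hold at each loop order and imply

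$$
\Sigma(q,h)=\Sigma(q,h)-\Sigma(0,h)-\Sigma(q,0)+\Sigma(0,0).
$$

A diagram that is independent of $q$, or independent of $h$, cancels on the right. Consider one that depends on both.

Dependence on $q$ requires a photon or $Z$ line ending on a $Z_2$-odd line. The odd lines contain a closed cycle $C_1$, because every vertex has an even number of them and none is external. Dependence on $h$ requires an internal charged-lepton line.

Cut the photon or $Z$ line. The two external neutrinos are joined by a fermion line. If the diagram fell apart, one piece would be a zero-momentum vector tadpole, which vanishes. So the cut diagram is connected and has one loop fewer.

All loose ends of the cut diagram are electrically neutral. By charge conservation, cutting the charged-lepton line as well cannot disconnect it, so that line lies on a cycle $C_2$. This cycle contains a $Z_2$-even line and is therefore independent of $C_1$. The cut diagram has at least two loops, and the original has at least three.

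Minimal subtraction respects both symmetries, and each counterterm is counted with the loops it subtracts. The result therefore holds after renormalization. ∎

Each half of the proof is independent of the other. Equation (8) survives if $y$ and $m^2$ are arbitrary flavour matrices common to $\phi_+$ and $\phi_-$. Equation (9) survives if $\phi_+$ and $\phi_-$ have different but flavour-universal masses and couplings. A mass appears only when both symmetries are broken.

### 3.2 Two loops without the exchange symmetry

Give $\phi_\pm$ different flavour-universal masses $m_\pm$, and work to leading order in $v^2/m^2$. The dark loop generates the vertex

$$
-y^2M\lambda_{\alpha\beta}\,(L_\alpha\cdot H)(L_\beta\cdot H)\,T .
$$

Suppose Euclidean momentum $k$ enters through one lepton and leaves through a Higgs field. Then $T=T_+$ if that lepton is $L_\alpha$, and $T=T_-$ if it is $L_\beta$, with

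$$
T_\pm(k)=\int\frac{d^4l}{(2\pi)^4}\frac{1}{[(l+k)^2+m_\pm^2](l^2+m_\mp^2)(l^2+M^2)}.
$$

At two loops, flavour dependence from $h$ requires an $e^c$ line on one of the lepton legs. If both of its Higgs ends are contracted with each other, it is a wave-function correction, which preserves antisymmetry.

Otherwise, $e^c$ exchange replaces $L_\alpha$ by $-h_\alpha^2H(H^\dagger L_\alpha)/k^2$, and $H^\dagger$ is contracted with a Higgs field of the vertex, giving another $1/k^2$. One of the two contractions vanishes because $H\cdot H=0$. The other gives $H\cdot L=-L\cdot H$. The net effect is the replacement

$$
T(0)\;\to\;\frac1{16\pi^2}\int\frac{dk^2}{k^2}\big[h_\alpha^2T_+(k)+h_\beta^2T_-(k)\big].
$$

As a check, constant $T$ gives the vertex contribution $-2$ to the running of the Weinberg operator. Adding $+\frac12$ from the wave function reproduces the known coefficient $-\frac32$ [17].

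Symmetrizing in flavour with $\lambda=\lambda_A$ leaves the convergent integral

$$
\delta m^{(2)}_{\alpha\beta}=\frac{y^2Mv^2(\lambda_A)_{\alpha\beta}}{32\pi^2}\,(h_\alpha^2-h_\beta^2)\int_0^\infty\frac{dk^2}{k^2}\,(T_+-T_-).
$$

We perform the $k$ integration first, with a regulator $\varepsilon\to0$. Writing $x=l^2$, one Feynman parameter gives

$$
\int\frac{d^4k/\pi^2}{(k^2+\varepsilon)^2[(l+k)^2+m^2]}=\int_0^1\frac{(1-z)\,dz}{z(1-z)x+zm^2+(1-z)\varepsilon}\;\longrightarrow\;\frac{\rho(x,m^2)-\ln\varepsilon}{x+m^2},
$$

$$
\rho(x,m^2)=\ln(x+m^2)-\frac{m^2}{x}\ln\Big(1+\frac{x}{m^2}\Big).
$$

The regulator cancels in $T_+-T_-$, and we obtain

$$
\delta m^{(2)}_{\alpha\beta}=\frac{y^2Mv^2(\lambda_A)_{\alpha\beta}(h_\alpha^2-h_\beta^2)}{2(16\pi^2)^2}\int_0^\infty\frac{x\,[\rho(x,m_+^2)-\rho(x,m_-^2)]\,dx}{(x+m_+^2)(x+m_-^2)(x+M^2)}.\tag{10}
$$

This vanishes at $m_+=m_-$, as the theorem requires. To expand in $\delta=(m_+^2-m_-^2)/m^2$ we use $\partial\rho/\partial m^2=2/(x+m^2)-x^{-1}\ln(1+x/m^2)$, which gives

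$$
\delta m^{(2)}_{\alpha\beta}=\hat m_{\alpha\beta}\,\frac{h_\alpha^2-h_\beta^2}{16\pi^2}\,\frac{W}{2K}\,\delta,\qquad W=\int_0^1\frac{u\,[2(1-u)+\ln u]}{1+(r-1)u}\,du.\tag{11}
$$

At $r=1$ one has $K=\frac12$, $N=\frac16$ and $W=\frac1{12}$. Since $W\neq0$, the flavour symmetry alone does not remove the two-loop mass.

### 3.3 The three-loop logarithm

We return to the symmetric theory and find the terms of order $y^2\lambda_A\,g'^2h^2$ that are enhanced by $t=\ln(\Lambda/M)$. If the amplitude is written in terms of couplings renormalized at $Q=M$, all such logarithms come from the running. We take the renormalization group equations from [18], and denote the Yukawa matrices of $\phi_\pm$ by $y_\pm$.

The one-loop running of $y_\pm$ contains $\frac12h^2-3g'^2(\frac14+q^2)$, which is even in $q$. It gives $y_+=y_-=yZ$ for some matrix $Z$, and so replaces $\lambda_A$ in the amplitude by the antisymmetric matrix $Z\lambda_AZ^T$. Thus there is no $t^2$ term, and the two-loop gauge diagrams supply no logarithm. The parameters $\lambda$ and $m_\pm^2$ feel the flavour dependence of $h$ only with extra powers of $y^2$, since $\phi_\pm$ couple to leptons only through $y$. Two sources remain.

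The first is the two-loop running of $y_\pm$. In Eqs. (35) and (36) of [18], the terms of order $g'^2h^2y$ are Casimirs of $L$, $e^c$ and $H$, which do not involve $q$, together with $6g'^2H_{2t}$. The latter is proportional to the product of the hypercharges of $e^c$ and $\psi_\mp$:

$$
\frac{dy_\pm}{d\ln Q}\supset\mp\frac{6qg'^2}{(16\pi^2)^2}\,h^2y_\pm .
$$

As a check of the sign convention, the same formula gives the known coefficient $-\frac{43}{48}$ of $g'^2y_b^2$ in the SM top Yukawa equation, to which $6H_{2t}$ contributes $-\frac43$.

At $Q=M$ the couplings therefore carry factors $1\pm\epsilon_\alpha$, with $\epsilon_\alpha=6qg'^2h_\alpha^2t/(16\pi^2)^2$. The symmetric part of $y_+\lambda_Ay_-^T$ in the one-loop diagram then gives $\hat m_{\alpha\beta}(\epsilon_\alpha-\epsilon_\beta)$.

The second source is the one-loop running of the scalar masses, $16\pi^2\,dm_\pm^2/d\ln Q\supset-6g'^2(\frac12\pm q)^2m^2$. It generates

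$$
\delta=\frac{12qg'^2t}{16\pi^2},\tag{12}
$$

which is to be inserted in Eq. (11). Adding the two sources,

$$
\delta m_{\alpha\beta}=6\Big(1+\frac WK\Big)\frac{qg'^2(h_\alpha^2-h_\beta^2)}{(16\pi^2)^2}\,t\;\hat m_{\alpha\beta}.
$$

Using Eq. (5), this becomes

$$
\boxed{\;|\delta m_{\alpha\beta}|=\frac{6(K+W)}{N}\,\frac{g'^2\,|h_\alpha^2-h_\beta^2|}{(16\pi^2)^2}\,\frac{m^2}{2m_e}\,\frac{|\mu_{\alpha\beta}|}{\mu_B}\,\ln\frac{\Lambda}{M}\;}\tag{13}
$$

The corrections are power terms in $v^2/m^2$, higher loops, and a three-loop constant. The constant is scheme dependent and amounts to a redefinition of $\Lambda$; we have not calculated it.

Equation (13) has the loop order and coupling dependence of the model-independent estimate (1). Its coefficient $6(K+W)/N$, which dimensional analysis cannot supply, equals 21 at $r=1$. Since this is non-zero, the loop order in the theorem cannot be raised.

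## 4 Dark matter phenomenology

We now set $q=1$. Equation (12) makes $\phi_+$ heavier than $\phi_-$, and $\lambda_4>\|\lambda\|$ raises the lower components above the upper ones. For $M>m$, the lightest odd particles are therefore the neutral components of $\phi_-^\alpha$. The charged states decay to them through $\psi$ or $W$ exchange.

The coupling $\kappa$ splits each neutral field into two real scalars separated by $\kappa v^2/2m$. For $\kappa=2\times10^{-5}$ and the masses used below, the gap exceeds 1 MeV, which forbids $Z$-mediated scattering of halo particles. Because $\kappa$ carries $U(1)_D$ charge, it enters the neutrino mass only as $|\kappa|^2$, and it is absent from the one-loop diagram. Its effect is estimated to be at most of order $\hat m\kappa^2/16\pi^2\sim3\times10^{-12}\,\hat m$, which is negligible.

The six doublets coannihilate [19]. We keep the $s$-wave and neglect electroweak breaking. The threshold amplitudes, summed over isospin states, give

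$$
\begin{aligned}
\phi\phi^*\to VV,\ HH^\dagger\ \text{(one doublet)}:&\quad \textstyle\sum\sigma v=A_Y/(64\pi m^2),\\
\phi_+\phi_-\to HH\ \text{(all flavours)}:&\quad \textstyle\sum\sigma v=6\,{\rm tr}(\lambda^\dagger\lambda)/(32\pi m^2),\\
\phi_+\phi_-\to\bar L\bar L\ \text{(all flavours)}:&\quad \textstyle\sum\sigma v=42\,y^4r/[8\pi m^2(1+r)^2],
\end{aligned}
$$

where

$$
A_Y=3g^4+24Y^2g^2g'^2+16Y^4g'^4+8(\lambda_3^2+\lambda_3\lambda_4+\lambda_4^2).
$$

The gauge part follows from the seagull vertex and agrees with [20]. The factor 42 counts 30 initial states with distinct final leptons and 6, of twice the rate, with identical ones.

Let $f$ be the fraction of the odd particles in $\phi_+$ and $\phi_+^*$. At temperature $T=m/x$ it obeys $f/(1-f)=(1+\delta/2)^{3/2}e^{-x\delta/2}$. The twelve $\phi_+$ states and the twelve $\phi_-$ states each share their fraction equally, so $\langle\sigma v\rangle=S/(512\pi m^2)$, with

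$$
S=\frac{(1-f)^2A_{1/2}+f^2A_{3/2}}{3}+\frac83f(1-f)\Big[{\rm tr}(\lambda^\dagger\lambda)+\frac{28\,y^4r}{(1+r)^2}\Big].\tag{14}
$$

The usual freeze-out formula, with $x_f\simeq26$ and $g_*\simeq86$, gives

$$
\Omega h^2=\frac{1.07\times10^9\ {\rm GeV}^{-1}}{M_{\rm Pl}\sqrt{g_*}\int_{x_f}^\infty\langle\sigma v\rangle\,dx/x^2}\simeq\frac{0.12}{\bar S}\Big(\frac{m}{550\ {\rm GeV}}\Big)^2,\tag{15}
$$

where $\bar S$ is the average of $S$ over $0<x_f/x<1$. For a single inert doublet with gauge interactions only, this gives $m\simeq515$ GeV, close to the 540 GeV of [20]. We expect the omitted $p$-wave, threshold and Sommerfeld effects to change $\Omega h^2$ by a few tens of per cent. Such a change is absorbed by a relative shift in $m$ half as large.

Elastic scattering on nucleons proceeds through the Higgs boson, with

$$
\sigma_{\rm SI}=\frac{\lambda_3^2f_N^2m_n^4}{4\pi m_h^4m^2},\qquad f_N\simeq0.3,\tag{16}
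$$

where $\lambda_3$ is understood as the effective coupling including electroweak loops.

## 5 Analysis

We take $g^2=0.42$, $g'^2=0.13$, $\lambda_3=0.005$, $\lambda_4=0.08$ and $\Lambda=20M$. Then $t=3.0$ and $\delta=0.03$. The averages of $(1-f)^2$, $f^2$ and $f(1-f)$ are $0.55$, $0.09$ and $0.18$. Tables 2 and 3 give two benchmark points, evaluated directly from Eqs. (5), (6), (11) and (13)–(16).

| | $m$ [GeV] | $M$ [GeV] | $y$ | $K$ | $N$ | $W$ | $\bar S$ | $\Omega h^2$ | $\sigma_{\rm SI}$ [cm²] |
|---|---|---|---|---|---|---|---|---|---|
| BM-1 | 400 | 500 | 0.5 | 0.426 | 0.105 | 0.061 | 0.52 | 0.12 | $1.4\times10^{-48}$ |
| BM-2 | 320 | 360 | 0.3 | 0.461 | 0.131 | 0.071 | 0.35 | 0.12 | $2.2\times10^{-48}$ |

Table 2: Benchmark parameters and dark matter observables.

| | $\mu/\lambda_A$ [$\mu_B$] | $m_\nu/\lambda_S$ [MeV] | $\delta m_{e\mu}$ [eV] | $\delta m_{e\tau},\ \delta m_{\mu\tau}$ [eV] |
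|---|---|---|---|---|
| BM-1 | $2.0\times10^{-10}$ | 128 | $2.5\times10^{-5}$ | $7.1\times10^{-3}$ |
| BM-2 | $1.6\times10^{-10}$ | 56 | $1.4\times10^{-5}$ | $4.0\times10^{-3}$ |

Table 3: Neutrino observables. The last two columns give the induced mass per $10^{-12}\mu_B$ of the corresponding moment.

Both points reproduce the Planck abundance [21] and lie below the LZ limit, which is about $10^{-47}\ {\rm cm}^2$ at these masses [22]. For $\|\lambda_A\|\le0.065$ the abundance depends on $\lambda_A$ only at the per cent level. The observed neutrino masses require $\lambda_S\sim10^{-9}$.

We call a moment natural if the mass it induces is below $\sqrt{|\Delta m^2_{31}|}\simeq0.05$ eV. At the red-giant bound, $(\sum_{\alpha<\beta}|\mu_{\alpha\beta}|^2)^{1/2}=1.2\times10^{-12}\mu_B$, the induced mass is below $0.01$ eV at both points, for every flavour direction. The whole region allowed by stellar cooling is therefore natural.

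If that bound is evaded, for instance as proposed in [7], larger moments remain natural. At BM-2, a single entry $\lambda_A=0.063$ gives $10^{-11}\mu_B$, which is beyond the present xenon sensitivity limit. The induced mass is then $0.04$ eV for the $e\tau$ or $\mu\tau$ moment and $1.4\times10^{-4}$ eV for the $e\mu$ moment.

The numerical benefit of the exchange symmetry is smaller than a full loop factor, because the coefficient in Eq. (11) is small and that in Eq. (13) is large. Extrapolated to $\delta\sim1$, the two-loop term is about four times the three-loop one. Removing it is what raises the natural size of the $\tau$-flavoured moments from about $2\times10^{-12}\mu_B$ to about $10^{-11}\mu_B$.

We have not recast collider or gamma-ray searches. The latter are likely to be sensitive to masses as low as that of BM-2. Heavier thermal points follow from Eqs. (14) and (15) by raising $y$ or $\lambda_4$.

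## 6 Conclusions

We have presented a model in which one dark loop generates an arbitrary Majorana mass matrix and an independent matrix of transition magnetic moments, and whose neutral scalars are the dark matter. It needs no singlet neutrinos or light new states, and it has no one-loop radiative decays of the charged leptons.

The main result is the selection rule of Section 3. A flavour symmetry and a dark exchange symmetry must both be broken before the moment induces a mass. This postpones the mass to three loops, the order that the model-independent analysis identifies as unavoidable. We calculated the two-loop term left by the flavour symmetry alone, Eq. (10), and the three-loop logarithm, Eq. (13). For the benchmarks considered, all three transition moments are natural throughout the experimentally allowed range.

The symmetric form of the couplings at $\Lambda$ and the smallness of $\lambda_S$ are inputs, which we have shown to be radiatively stable but have not derived. The relic density is a leading-order estimate. The model predicts nearly degenerate neutral, singly charged and doubly charged scalars at a few hundred GeV, accompanied by a vector-like charged lepton.
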